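# Cofinite countermodels for the Lambek calculus with additives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inclusions that hold for all formal languages under concatenation, the two divisions, intersection, union and positive iteration. We prove that an inclusion which fails over any ordered semigroup already fails for cofinite languages over two letters. It follows that the Lambek calculus with product and additive conjunction is complete for language models. Both this calculus and the original Lambek calculus are complete for regular languages. With union added, the logic of languages is decidable but has no finite axiomatisation. In particular, the distributive multiplicative-additive Lambek calculus is incomplete. With positive iteration added as well, the logic is $\Pi^0_1$-complete. All results hold with and without the empty word. The argument is self-contained and includes a short new proof of Pentus's completeness theorems.

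## 1. Introduction

The multiplicative-additive Lambek calculus MALC is the base of the categorial grammar logics studied by Kanovich, Kuznetsov and Scedrov [7]. Its formulas are meant to denote sets of strings. We address the basic question about this reading, which the same authors study in [8]: which sequents are true of languages, and does the calculus derive them?

### 1.1 Definitions

Formulas are built from variables with $\cdot,\backslash,/,\wedge,\vee$ and the unary operation $^+$. There are no constants. We treat two modes together.

- In the **strict mode** we use semigroups, exclude the empty word $\varepsilon$, and require nonempty antecedents.
- In the **unital mode** we use monoids and allow $\varepsilon$ and empty antecedents.

An *ordered model* consists of a semigroup (or monoid) $S$, a preorder $\sqsubseteq$ compatible with multiplication, and a downward closed set $V(p)\subseteq S$ for each variable $p$. Put

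$$V(B\cdot C)={\downarrow}\big(V(B)V(C)\big),\qquad V(B^+)={\downarrow}\bigcup_{k\ge1}V(B)^k,$$

$$V(B\backslash C)=\{s: V(B)s\subseteq V(C)\},\qquad V(C/B)=\{s: sV(B)\subseteq V(C)\},$$

and interpret $\wedge,\vee$ as $\cap,\cup$. Every $V(A)$ is downward closed. A sequent $A_1,\dots,A_m\to A_0$ is *true* if $V(A_1)\cdots V(A_m)\subseteq V(A_0)$, where the empty product is $\{1\}$.

A *language model* is an ordered model in which $S$ is $\Sigma^+$ (or $\Sigma^*$) and $\sqsubseteq$ is equality. A sequent is *valid* if it is true in all language models.

MALC has the axioms $A\to A$, the following rules, and the mirror images of the first two for $/$:

$$\frac{\Pi\to A\quad \Gamma,B,\Delta\to C}{\Gamma,\Pi,A\backslash B,\Delta\to C}\qquad \frac{A,\Pi\to B}{\Pi\to A\backslash B}\qquad \frac{\Gamma,A,B,\Delta\to C}{\Gamma,A\cdot B,\Delta\to C}\qquad\frac{\Gamma\to A\quad\Delta\to B}{\Gamma,\Delta\to A\cdot B}$$

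$$\frac{\Gamma,A_i,\Delta\to C}{\Gamma,A_1\wedge A_2,\Delta\to C}\qquad\frac{\Pi\to A\quad\Pi\to B}{\Pi\to A\wedge B}\qquad\frac{\Pi\to A\quad\Gamma,A,\Delta\to C}{\Gamma,\Pi,\Delta\to C}$$

$$\frac{\Gamma,A,\Delta\to C\quad\Gamma,B,\Delta\to C}{\Gamma,A\vee B,\Delta\to C}\qquad\frac{\Pi\to A_i}{\Pi\to A_1\vee A_2}$$

Omitting $\vee$ gives the calculus $\mathbf L\wedge$. Omitting $\wedge$ as well gives the Lambek calculus $\mathbf L$ [11].

### 1.2 What was known

- Buszkowski [2] proved that the **product-free** fragment of $\mathbf L\wedge$ is complete for language models. He also showed that regular languages suffice in the product-free case (see [3, 4]).
- Pentus [15, 16] proved that $\mathbf L$, with product but **without additives**, is complete for language models in both modes. These theorems do not provide regular countermodels.
- $\mathbf L\wedge$ is complete for **relational** models, by Andréka and Mikulás [1] and Mikulás [12]. See also [10].
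- MALC is incomplete for languages because it does not derive distributivity [14]. By [8], this already affects the fragment with $\backslash,/,\vee$.
- With iteration, the theory of languages is $\Pi^0_1$-hard [4, 5, 9].

As far as I know, four questions remained open. Is $\mathbf L\wedge$ complete for languages? Is $\mathbf L$ itself complete for regular languages? Is MALC with distributivity complete for languages? Is validity in the signature of MALC decidable?

### 1.3 Results

Each theorem holds in both modes.

**Theorem 1.** *If a sequent is false in some ordered model, then it is false in a language model over a two-letter alphabet in which every variable denotes a cofinite language.*

Thus ordered models, powersets of semigroups, languages, regular languages and cofinite languages all have the same logic in the signature $\cdot,\backslash,/,\wedge,\vee,{}^+$. This answers all four questions.

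**Theorem 2.** *$\mathbf L\wedge$ and $\mathbf L$ are sound and complete for language models. They remain complete if variables range only over regular, or even cofinite, languages over two letters.*

**Theorem 3.** *Validity is decidable for sequents over $\cdot,\backslash,/,\wedge,\vee$. With $^+$ added, it is $\Pi^0_1$-complete.*

**Theorem 4.** *For every $k$, MALC remains incomplete after adding as axioms all substitution instances of all valid $^+$-free sequents with at most $k$ variables. Hence no finite set of valid axiom schemes, and in particular not distributivity, makes MALC complete.*

In the second statement of Theorem 3, the new part is the upper bound.

The proof of Theorem 1 occupies Sections 2–5. We first extract from the given countermodel a finite tree of finite labelled posets, and write their intervals as words. This produces a finite set $W$ of words which behaves correctly as long as concatenation stays in $W$. We then pad the letters so that a concatenation which leaves $W$ breaks into many pieces, each belonging to every variable. Such a word satisfies every relevant formula.

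Building labelled graphs step by step is the method of [1]. Fresh letters as witnesses, and words belonging to every language of the model, occur in Pentus's proof [15]. The new ingredients are the terminating construction of Sections 2–3 and the padding lemma of Section 4.

## 2. Diagrams

Fix an ordered model $(S,\sqsubseteq,V)$, a sequent $A_1,\dots,A_m\to A_0$, and elements $s_i\in V(A_i)$ with $s_1\cdots s_m\notin V(A_0)$. Let $\Phi$ be the finite set of subformulas of the sequent. In the strict mode, adjoin an identity $1$ as a notational device. It is comparable only with itself and belongs to no $V(A)$.

Weights are polynomials in $\mathbb N[\tau]$, ordered by eventual dominance. This is a well-order, and addition is strictly monotone. Put

$$\|p\|=1,\qquad \|B\circ C\|=\|B\|+\|C\|+1\ \text{ for binary }\circ,\qquad \|B^+\|=\tau\|B\|.$$

Then $k\|B\|<\|B^+\|$ for all $k\in\mathbb N$. Without $^+$, all weights are natural numbers.

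A **diagram** $D$ consists of:

- a finite poset of *points*, with a least point $\bot$ and a greatest point $\top$;
- *values* $f(x,y)\in S$ for $x<y$, and $f(x,x)=1$, such that
$$f(x,z)\sqsubseteq f(x,y)f(y,z)\qquad(x\le y\le z);\tag{1}$$
- a set of *marks* $(x,A,y)$, each with $x<y$, $A\in\Phi$ and $f(x,y)\in V(A)$.

An *interval* is a pair $x\le y$, where in the strict mode we require $x<y$. For $x\le y$, let $D[x,y]$ be the restriction of $D$ to $\{t:x\le t\le y\}$.

A *track* from $x$ to $y$ is a possibly empty sequence of marks $(x_i,E_i,y_i)$ with
$$x\le x_1<y_1\le x_2<\dots\le x_k<y_k\le y.$$
Let $\operatorname{wt}(x,y)$ be the maximum of $\sum_i\|E_i\|$ over these tracks, and let $\operatorname{wt}(D)=\operatorname{wt}(\bot,\top)$.

A **step** enlarges a diagram using a mark $(y,A,z)$, called its *premise*. There are three kinds of step. A step is performed only if it adds something.

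**(S1)** If $A$ is $B\wedge C$ or $B\vee C$, $E\in\{B,C\}$ and $f(y,z)\in V(E)$, add $(y,E,z)$.

**(S2)** If $A=B\backslash C$, $x\le y$ and $f(x,y)\in V(B)$, add $(x,C,z)$. If $A=C/B$, $z\le t$ and $f(z,t)\in V(B)$, add $(y,C,t)$. These are legitimate marks by (1).

**(S3)** Let $A$ be $B\cdot C$ or $B^+$. A *factor list* $(E_1,\dots,E_k)$ for $A$ is $(B,C)$ in the first case, and any nonempty list $(B,\dots,B)$ in the second. A *splitting* of the premise is a sequence of marks $(y_{i-1},E_i,y_i)$ along a factor list, with $y_0=y$ and $y_k=z$.

If the premise has no splitting, choose a factor list and $r_i\in V(E_i)$ with $f(y,z)\sqsubseteq r_1\cdots r_k$. Add new points $y_1<\dots<y_{k-1}$. Among the existing points, they lie above exactly those $x\le y$ and below exactly those $t\ge z$. Put
$$f(x,y_j)=f(x,y)\,r_1\cdots r_j,\quad f(y_i,y_j)=r_{i+1}\cdots r_j,\quad f(y_i,t)=r_{i+1}\cdots r_k\,f(z,t),$$
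and add the marks $(y_{i-1},E_i,y_i)$, where $y_0=y$ and $y_k=z$.

Step (S3) preserves (1). For existing points $x,t$ with $x<y_i<t$, we have
$$f(x,t)\sqsubseteq f(x,y)f(y,z)f(z,t)\sqsubseteq f(x,y_i)f(y_i,t).$$
Every other new instance of (1) is an equality, or an old instance multiplied on one side.

A diagram is *saturated* if no step applies.

**Lemma 5.**

(a) *A step does not change the order, values or weights on pairs of existing points.*

(b) *For existing points $x\le t$, a step either leaves $D[x,t]$ unchanged or acts on it as a step of $D[x,t]$. If $D$ is saturated, so is $D[x,t]$.*

(c) *There is no infinite sequence of steps.*

*Proof.* (a) Only weights need attention. Take a track between existing points which uses new marks. These marks form one consecutive block. The point preceding the block (the end of the previous mark, or the start of the track) is $\le y$. Likewise, the point following it is $\ge z$. Replace the block by the premise $(y,A,z)$. This gives an old track whose weight is at least as large.

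(b) If a step adds a point or a mark to $D[x,t]$, inspection of (S1)–(S3) shows that its premise and everything it adds lie in $D[x,t]$. Conversely, a step applicable to $D[x,t]$ is applicable to $D$, since any splitting of a mark lies between the ends of that mark.

(c) We use induction on $\operatorname{wt}(D)$, which steps preserve by (a). Each step adds finitely many marks, whose formulas are proper subformulas of the formula in its premise. Hence, in an infinite sequence, some mark $(y,A,z)$ is the premise of infinitely many steps. These must be of kind (S2). By symmetry, assume $A=B\backslash C$.

Then infinitely many points $x\le y$ are created. By (b), from the moment this mark is present, $D[\bot,y]$ undergoes infinitely many steps. But $\operatorname{wt}(\bot,y)+\|A\|\le\operatorname{wt}(D)$, so this contradicts the induction hypothesis. ∎

Thus every diagram can be saturated in finitely many steps.

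## 3. A finite set of words

### 3.1 The tree of diagrams

We build a tree of saturated diagrams. Each node $D$ has a *budget* $K_D\ge\operatorname{wt}(D)$.

For the **root**, take the chain $0<\dots<m$ with $f(i,j)=s_{i+1}\cdots s_j$ and marks $(i-1,A_i,i)$, and saturate it. Its budget is its weight plus $\|A_0\|$.

A node $D$ has one **left child** $D'$ for each interval $(y,z)$ and each $B\backslash C\in\Phi$ such that
$$\operatorname{wt}(y,z)+\|B\backslash C\|\le K_D\quad\text{and}\quad f(y,z)\notin V(B\backslash C).$$
To form it, choose $s\in V(B)$ with $sf(y,z)\notin V(C)$. Add to $D[y,z]$ a new least point $x$, with $f(x,t)=sf(y,t)$, and add the mark $(x,B,y)$. Then saturate.

By Lemma 5(a), $\operatorname{wt}(D')=\|B\|+\operatorname{wt}_D(y,z)$. Put $K_{D'}=\operatorname{wt}(D')+\|C\|$. Then $K_{D'}<K_D$.

**Right children** are defined symmetrically for $C/B$. The tree is finitely branching and budgets decrease along its branches. By König's lemma it is finite.

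The points of $D[y,z]$ are the *old* points of $D'$, and the others are *fresh*. Lemma 5(b) gives
$$D'[y,z]=D[y,z].\tag{2}$$
In a left child, $z$ is the greatest point, so the old points are exactly those $\ge y$. In particular, no old point lies below a fresh point.

### 3.2 Writing diagrams as words

We give each node $D$ a word $w_D$ with pairwise distinct letters. We place the points of $D$ at distinct positions of $w_D$, respecting their order. Here a *position* is a gap between letters or an end of the word. Write $w_D(x,y)$ for the factor between the positions of $x$ and $y$.

- For the root, list the points in a linear extension of the order. Put a new letter between each two consecutive points.
- For a left child formed from $D[y,z]$, list its fresh points in a linear extension, following each by a new letter. Then append $w_D(y,z)$, in which the old points keep their positions.
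- For a right child, proceed symmetrically.

Some positions in the inherited part may carry no point of the child.

A node *owns* the new letters introduced for it, and different nodes own different letters. Every letter of $w_D$ is owned by $D$ or an ancestor of $D$. Let $\Sigma$ be the finite set of all letters, and put
$$W=\{w_D(x,y): D\text{ a node},\ x<y\text{ in }D\},\qquad W_\varepsilon=W\cup\{\varepsilon\}.$$

**Lemma 6.**

(a) *If $x<y$ in $D$, $x'<y'$ in $D'$ and $w_D(x,y)=w_{D'}(x',y')$, then $D[x,y]=D'[x',y']$.*

(b) *Let $x,y$ be points of $D$, with $x$ placed before $y$. If $w_D(x,y)=w_1\cdots w_k$ with all $w_i\in W$, then $D$ has points $x=x_0<\dots<x_k=y$ with $w_i=w_D(x_{i-1},x_i)$.*

*Proof.* Call a triple $(D,x,y)$ with $x<y$ *original* if $w_D(x,y)$ contains a letter owned by $D$. If a triple is not original, then $D$ has a parent and both points are old. By (2), passing to the parent changes neither the word nor the diagram $D[x,y]$. Repeating this, we reach an original triple.

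An original triple is determined by its word. Indeed, $D$ is the deepest owner of a letter in the word, and the word occurs only once in $w_D$. This proves (a). It also proves:

(†) If a factor of $w_D$ belongs to $W$ and contains a letter owned by $D$, then its ends are points $x'<y'$ of $D$.

We prove (b) by induction on the depth of $D$. At the root, (†) applies to every $w_i$.

Otherwise assume, by symmetry, that $D$ is a left child. Its own letters form a prefix of $w_D$. So the factors containing one are $w_1,\dots,w_j$, for some $j\ge0$, and (†) gives points $x=x_0<\dots<x_j$. If $j=k$, we are done.

If $j<k$, then $x_j$ and $y$ are old. The induction hypothesis gives the rest of the chain in the parent. This part lies between two old points, so it consists of old points and is a chain in $D$. ∎

Part (b) and transitivity of the order give:
$$w,w'\in W^*\ \text{ and }\ ww'\in W_\varepsilon\quad\Longrightarrow\quad w,w'\in W_\varepsilon.\tag{3}$$

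## 4. Padding

Let $\Omega$ be a two-letter alphabet. Fix $\ell$ with $2^\ell\ge|\Sigma|+12$. In the next lemma, $J$ is a set of words that will belong to every variable.

**Lemma 7.** *For every $N\ge1$ there are an injective morphism $e:\Sigma^*\to\Omega^*$ and a set $J\subseteq\Omega^+$, disjoint from $e(W)$, such that $U=e(W_\varepsilon)\cup J$ has the following properties.*

- **(P1)** *$UU\subseteq U$ and $UJU\subseteq J$.*
- **(P2)** *For each $u\notin U$ there is $d\in J$ of length $\ell$ such that $d^nu\notin U$ and $ud^n\notin U$ for all $n$.*
- **(P3)** *$Ue(W)\cup e(W)U\subseteq e(W)\cup J^N$.*
- **(P4)** *$e(W)\subseteq\Omega^{\ge N}J^N\cap J^N\Omega^{\ge N}$.*

*Proof.* We first work over the alphabet $\widehat\Sigma=\Sigma\cup\{b_i,c_i,d_i:1\le i\le4\}$. Let $\pi$ erase the twelve added letters. Define a morphism $h$ by
$$h(a)=b_1\,c_1^N\,b_2\,c_2^N\,a\,c_3^N\,b_3\,c_4^N\,b_4\qquad(a\in\Sigma).$$

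Regard the letters other than the $d_i$ as edges of a directed graph on $\{0,1,2,3,4\}$:
$$0\xrightarrow{b_1}1\xrightarrow{b_2}2\xrightarrow{a\in\Sigma}3\xrightarrow{b_3}4\xrightarrow{b_4}0,$$
with a loop $c_i$ at vertex $i$.

A *fragment* is a nonempty factor of a word in $h(\Sigma^*)$. It is a path in this graph. A fragment from $0$ to $0$ belongs to $h(\Sigma^+)$. Let $F_i$ consist of the fragments $g$ with $\pi(g)\in W_\varepsilon$ which

- start at $i$ and do not end at $i$, if $i\in\{1,2\}$;
- end at $i$ and do not start at $i$, if $i\in\{3,4\}$.

Call a word $u$ *bad* if $\pi(u)\notin W^*$, or if $u\in d_i^*F_id_i^*$ for some $i$. Let $U$ be the set of words that are not bad. It contains $h(W_\varepsilon)$. Put $J=U\setminus h(W_\varepsilon)$.

The construction is left-right symmetric under $i\leftrightarrow5-i$. We verify the four properties with $h$ in place of $e$.

*(P1).* Suppose $uu'$ is bad. We show that $u$ or $u'$ is bad. We may assume $\pi(u),\pi(u')\in W^*$. Then $uu'=d_i^j\,g\,d_i^k$ for some $g\in F_i$.

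If $g$ lies wholly within $u$ or $u'$, that word is bad. Otherwise $u=d_i^jg'$ and $u'=g''d_i^k$, where $g',g''$ are fragments with $g=g'g''$. Their projections lie in $W_\varepsilon$ by (3). Suppose $i\le2$. If $g'$ does not end at $i$, then $g'\in F_i$. If it does, then $g''\in F_i$. The case $i\ge3$ is symmetric. Hence $UU\subseteq U$.

Now let $u,u'\in U$ be nonempty, with $uu'\in h(W)$. By (3), $\pi(u),\pi(u')\in W_\varepsilon$. Let $i$ be the vertex where $u$ ends. If $i\in\{1,2\}$, then $u'\in F_i$. If $i\in\{3,4\}$, then $u\in F_i$. Both are impossible, so $i=0$ and $u,u'\in h(W)$. Hence $UJU\subseteq J$.

*(P2).* Each $d_i$ belongs to $J$. If $u\in d_i^*F_id_i^*$, take $d=d_i$. If $\pi(u)\notin W^*$, take $d=d_1$.

*(P4).* By definition, the words $c_3$, $c_4$, $b_4$ and $b_3c_4^Nb_4$ belong to $J$. So the words
$$\rho_3=c_3^Nb_3c_4^Nb_4,\qquad\rho_4=c_4^Nb_4$$
lie in $J^{N+1}\subseteq J^N$. For $w\in W$ and $i\in\{3,4\}$, write $h(w)=g_i\rho_i$. Then $g_i$ is a fragment from $0$ to $i$, with $\pi(g_i)=w$ and $|g_i|\ge N$. This and its mirror image give (P4).

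*(P3).* By symmetry it suffices to consider $u\,h(w)$, where $w\in W$ and $\varepsilon\ne u\in U$. Keep the notation $h(w)=g_i\rho_i$.

Suppose $ug_i\in U$ for some $i\in\{3,4\}$. Then $ug_i\in J$, because its last letter is not $b_4$. So $u\,h(w)\in JJ^N\subseteq J^N$.

Suppose instead that both $ug_3$ and $ug_4$ are bad. Their projection $\pi(u)w$ lies in $W^*$. So for each $i\in\{3,4\}$ there is an index $j$ with $u\in d_j^*u'$ and $u'g_i\in F_j$. In particular $\pi(u)w\in W$, and $\pi(u')=\pi(u)\in W_\varepsilon$ by (3).

If $j\le2$, then $u'$ is a fragment from $j$ to $0$, which makes $u$ bad. So $j\ge3$. As $u'g_i$ ends at $i$, we get $j=i$.

This holds for both $i=3$ and $i=4$, so $u$ contains none of the letters $d_j$. Therefore $u$ is a fragment ending at $0$, with $ug_3\in F_3$ and $ug_4\in F_4$. It follows that $u$ starts at neither $3$ nor $4$. It starts at neither $1$ nor $2$, since it is not bad. So it starts at $0$. Hence $u=h(\pi(u))$ and $u\,h(w)\in h(W)$.

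*Passing to two letters.* Code the letters of $\widehat\Sigma$ by distinct words of length $\ell$ over $\Omega$, and call the resulting morphism $\gamma$. Put $e=\gamma\circ h$, and replace $U,J$ by their images. Properties (P1), (P3) and (P4) carry over, as does (P2) for $u\in\gamma(\widehat\Sigma^*)$.

If $u\notin\gamma(\widehat\Sigma^*)$, take $d=\gamma(d_1)$. Since the code has uniform length, neither $d^nu$ nor $ud^n$ lies in $\gamma(\widehat\Sigma^*)$. ∎

## 5. The cofinite countermodel

Define positive integers
$$n(p)=1,\qquad n(B^+)=n(B),\qquad n(B\circ C)=\ell\,(n(B)+n(C))\ \text{ for binary }\circ.$$
Apply Lemma 7 with $N=\max_{A\in\Phi}n(A)$. Put
$$M=N+\max_{w\in W_\varepsilon}|e(w)|,\qquad I=J\cup\Omega^{\ge M}.$$
Then $I$ is disjoint from $e(W_\varepsilon)$, and (P1) gives $II\cup UI\cup IU\subseteq I$. In particular, $I^{k+1}\subseteq I^k$ for $k\ge1$.

Define a language model $v$ over $\Omega$ by
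$$v(p)=I\cup\{e(w_D(x,y)): (x,y)\text{ an interval of a node }D,\ f(x,y)\in V(p)\}.$$
Every $v(p)$ is cofinite. In the next two proofs, the case of $/$ is the mirror image of the case of $\backslash$.

**Lemma 8.** *For every $A\in\Phi$:*

(a) *$I^{n(A)}\subseteq v(A)$.*

(b) *If $u\in v(A)$ and $|u|+n(A)\le M$, then $u\in U$.*

*Proof.* We use simultaneous induction on $A$. Variables, $\wedge$ and $\vee$ are immediate. For $B\cdot C$ and $B^+$, part (a) follows from the definition of $n$, and part (b) follows from $UU\subseteq U$. Let $A=B\backslash C$.

(a) Let $u\in I^{n(A)}$ and $u'\in v(B)$. If $u'\in U$, then $u'u\in I^{n(A)}\subseteq I^{n(C)}\subseteq v(C)$.

Otherwise $|u'|+n(B)>M$, by (b) for $B$. Write $u=u_1u_2$ with $u_1\in I^{n(B)}$ and $u_2\in I^{n(C)}$. Then $|u'u_1|>M$, so $u'u\in I\,I^{n(C)}\subseteq v(C)$.

(b) Suppose $u\notin U$ and $|u|+n(A)\le M$. Take $d$ from (P2). Then $d^{n(B)}\in v(B)$, by (a) for $B$. The word $d^{n(B)}u$ is not in $U$, and its length is at most $M-n(C)$. By (b) for $C$, it is not in $v(C)$. Hence $u\notin v(A)$. ∎

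**Lemma 9.** *For every $A\in\Phi$ and every node $D$:*

**(T)** *If $(y,A,z)$ is a mark of $D$, then $e(w_D(y,z))\in v(A)$.*

**(F)** *If $(y,z)$ is an interval of $D$ with $\operatorname{wt}(y,z)+\|A\|\le K_D$, and $e(w_D(y,z))\in v(A)$, then $f(y,z)\in V(A)$.*

*Proof.* We use simultaneous induction on $A$, for all nodes at once. Write $w=w_D(y,z)$.

*Variables.* (T) holds by definition. For (F), recall that $e(w)\notin I$ and that $e$ is injective. So $w$ is the word of some interval whose value lies in $V(p)$. The word determines the value: this is Lemma 6(a) if $w\neq\varepsilon$, and the value is $1$ if $w=\varepsilon$.

*Conjunction and disjunction.* (T) follows from saturation under (S1) and induction. (F) follows directly by induction.

*Product and iteration.* For (T), the mark has a splitting, by saturation. Apply induction to its marks and concatenate.

For (F), write $e(w)=u_1\cdots u_k$ with $u_i\in v(E_i)$, along a factor list for $A$. By the choice of $M$ and Lemma 8(b), all $u_i$ lie in $U$. By (P1), none lies in $J$. So $u_i=e(w_i)$, where $w_i\in W_\varepsilon$ and $w=w_1\cdots w_k$.

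Apply Lemma 6(b) to the nonempty factors, and repeat a point for each empty factor. This gives points $y=y_0\le\dots\le y_k=z$ with $w_i=w_D(y_{i-1},y_i)$. Each pair $(y_{i-1},y_i)$ is an interval, since empty factors occur only in the unital mode. Its weight is at most $\operatorname{wt}(y,z)$. By induction, $f(y_{i-1},y_i)\in V(E_i)$. Now (1) gives $f(y,z)\in V(A)$.

*Division, (T).* Let $A=B\backslash C$ and $u\in v(B)$. We must show that $u\,e(w)\in v(C)$.

If $u\notin U$, then $|u|+N>M$ by Lemma 8(b). By (P4) and Lemma 8(a),
$$u\,e(w)\in\Omega^{\ge M}J^N\subseteq I^N\subseteq v(C).$$

If $u\in U$, then by (P3) either $u\,e(w)\in J^N\subseteq v(C)$, or $u\,e(w)\in e(W)$. In the latter case $u\notin J$, by (P1). So $u=e(w')$, with $w'\in W_\varepsilon$ and $w'w\in W$. By Lemma 6(b), some node $D'$ has points $x'\le y'<z'$ such that
$$w'=w_{D'}(x',y'),\qquad w=w_{D'}(y',z').$$
Here $(x',y')$ is an interval, since $u\ne\varepsilon$ in the strict mode.

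By Lemma 6(a), $(y',A,z')$ is a mark of $D'$. Therefore
$$\operatorname{wt}(x',y')+\|B\|<\operatorname{wt}(x',y')+\|A\|\le\operatorname{wt}(D')\le K_{D'}.$$
By (F) for $B$, we have $f(x',y')\in V(B)$. By saturation under (S2), $(x',C,z')$ is a mark of $D'$. Now (T) for $C$ gives $u\,e(w)\in v(C)$.

*Division, (F).* Suppose $f(y,z)\notin V(B\backslash C)$. The budget condition ensures that $D$ has a left child $D'$ for this interval and formula. Let $x$ be its least point.

By (T) for $B$, the word $u=e(w_{D'}(x,y))$ lies in $v(B)$. In $D'$ we have $f(x,z)\notin V(C)$ and $\operatorname{wt}(x,z)+\|C\|=K_{D'}$. By (F) for $C$,
$$u\,e(w)=e(w_{D'}(x,z))\notin v(C).$$
Hence $e(w)\notin v(B\backslash C)$. ∎

**Proof of Theorem 1.** Let $D$ be the root. By (T), $e(w_D(i-1,i))\in v(A_i)$ for $1\le i\le m$. The concatenation of these words is $e(w_D(0,m))$. Since $f(0,m)=s_1\cdots s_m\notin V(A_0)$, (F) shows that it is not in $v(A_0)$. So the sequent is false in $v$. ∎

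## 6. Completeness and decidability

**Proof of Theorem 2.** Soundness is a routine check of the rules. For completeness we use the standard canonical ordered model.

Let $S$ be the set of finite sequences of formulas of the calculus, nonempty in the strict mode, under concatenation. Put $\Pi\sqsubseteq\Theta$ if, for all $\Gamma,\Delta,C$, derivability of $\Gamma,\Theta,\Delta\to C$ implies derivability of $\Gamma,\Pi,\Delta\to C$. This is a compatible preorder. By cut and the identity axiom, $\Pi\sqsubseteq A$ if and only if $\Pi\to A$ is derivable.

Put $V(p)={\downarrow}p$. We show by induction that $V(A)={\downarrow}A$ for all $A$.

- For $B\wedge C$, use the right rule, and cuts with $B\wedge C\to B$ and $B\wedge C\to C$.
- For $B\cdot C$, the left rule gives $B\cdot C\sqsubseteq(B,C)$, so ${\downarrow}(B\cdot C)\subseteq V(B\cdot C)$. The right rule gives the converse.
- If $\Pi\in V(B\backslash C)$, then $B,\Pi\to C$ is derivable, because $B\in V(B)$. Hence so is $\Pi\to B\backslash C$. The converse follows by cuts with $B,B\backslash C\to C$. The case of $/$ is symmetric.

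If $A_1,\dots,A_m\to A_0$ is not derivable, then the sequence $(A_1,\dots,A_m)$ lies in $V(A_1)\cdots V(A_m)$ but not in $V(A_0)$. Apply Theorem 1. ∎

**Proof of Theorem 3.** Regular languages are effectively closed under all six operations, and inclusion between them is decidable. By Theorem 1, we can therefore enumerate the invalid sequents by searching through cofinite assignments. So validity is in $\Pi^0_1$.

Again by Theorem 1, a sequent is valid if and only if it is true in all models on semigroups (or monoids) ordered by equality. For a $^+$-free sequent, truth in such a model is expressed by a first-order sentence with one unary predicate for each variable. By Gödel's completeness theorem, the valid $^+$-free sequents are recursively enumerable. Hence they form a decidable set.

For $\Pi^0_1$-hardness with $^+$, we recall Buszkowski's reduction [5] in semantic form. It is $\Pi^0_1$-complete to decide whether a context-free grammar in Greibach normal form generates $\{a,b\}^+$. We may assume that each letter occurs in some production.

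Treat the nonterminals as variables, and let $X_0$ be the start symbol. For $c\in\{a,b\}$, let $A_c$ be the conjunction of the formulas $X/(Y_1\cdots Y_k)$ over all productions $X\Rightarrow cY_1\cdots Y_k$. When $k=0$, the conjunct is $X$. Consider the sequent
$$(A_a\vee A_b)^+\to X_0.$$

If $X$ generates $c_1\cdots c_r$, then $A_{c_1},\dots,A_{c_r}\to X$ is valid, by induction on the derivation. So the sequent is valid if the grammar generates $\{a,b\}^+$.

Conversely, interpret each nonterminal by the language it generates. Then $c$ belongs to the value of $A_c$. So validity of the sequent implies that $X_0$ generates $\{a,b\}^+$. ∎

## 7. No finite axiomatisation with union

We use a Ramsey argument in the style of Monk [13]. For algebras of binary relations, a related theorem is due to Hirsch and Mikulás [6].

**Proof of Theorem 4.** Fix $k\ge1$ and a set $\mathcal C$ of $n>2^k$ *colours*. Define
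$$c\circ c=\mathcal C\setminus\{c\},\qquad c\circ c'=\mathcal C\quad(c\ne c').$$
In the unital mode add an element $1$, with $1\circ c=c\circ1=\{c\}$ and $1\circ1=\{1\}$. Let $Q$ be the powerset of the resulting set, with $\circ$ extended by unions.

Since $n\ge3$, every product of three colours equals $\mathcal C$. So $\circ$ is associative. It is commutative and has residuals $X\backslash Y=Y/X=\{c:X\circ\{c\}\subseteq Y\}$. Hence MALC is sound in $Q$.

It suffices to show that some valid sequent fails in $Q$, while every valid $^+$-free sequent with at most $k$ variables holds in $Q$ under all assignments.

*A valid sequent that fails in $Q$.* By Ramsey's theorem, choose $R$ such that every $n$-colouring of the pairs from $\{0,\dots,R\}$ has a monochromatic triangle. Put
$$T=\bigvee_{i=1}^np_i,\qquad E=T\wedge\bigwedge_{j=1}^{R-1}T/T^j,\qquad G=\bigvee_{i=1}^n\big(p_i\wedge(p_i\cdot p_i)\big),$$
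where powers are iterated products. Consider
$$E^R\to G\vee(T\cdot G)\vee(G\cdot T)\vee(T\cdot G\cdot T).\tag{4}$$

In a language model $v$, let $u_1,\dots,u_R\in v(E)$. For $i<j$, the word $u_{i+1}\cdots u_j$ lies in $v(T)$. Colour $\{i,j\}$ by a variable whose language contains this word. A monochromatic triangle $i<j<l$ gives $u_{i+1}\cdots u_l\in v(G)$. The remaining prefix and suffix are each absent or in $v(T)$. So (4) is valid.

In $Q$, assign the $n$ singleton colours to the $p_i$. Then $T$, $E$ and $E^R$ have value $\mathcal C$, while $G$ has value $\varnothing$. So (4) fails.

*Valid sequents with $k$ variables hold in $Q$.* Fix $X_1,\dots,X_k\in Q$. Partition $\mathcal C$ into *blocks* according to membership in these sets. Since $n>2^k$, some block $\beta_*$ has at least two elements. In the unital mode, $\{1\}$ is one further block.

For blocks of colours, $\beta\circ\beta'=\mathcal C$ unless $\beta=\beta'$ is a singleton, in which case the product is $\mathcal C\setminus\beta$. Moreover, if $X,Y$ are unions of blocks, the condition $X\circ\{c\}\subseteq Y$ depends only on the block of $c$. So the unions of blocks form a subalgebra $Q'$ containing $X_1,\dots,X_k$.

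We embed $Q'$ in the powerset algebra of a semigroup. Call a triple of blocks $(\beta_1,\beta_2,\beta_3)$ *allowed* if $\beta_3\subseteq\beta_1\circ\beta_2$. A triple of colour blocks is allowed unless all three are the same singleton. We construct a map $\chi$ from $\mathbb Q_{>0}$ to the colour blocks such that:

- (i) $(\chi(x),\chi(y),\chi(x+y))$ is always allowed;
- (ii) if $(\beta_1,\beta_2,\chi(z))$ is allowed, then $z=x+y$ for some $x,y$ with $\chi(x)=\beta_1$ and $\chi(y)=\beta_2$;
- (iii) if $(\beta_1,\chi(y),\beta_3)$ is allowed, then $\chi(x)=\beta_1$ and $\chi(x+y)=\beta_3$ for some $x$.

Treat the countably many instances of (ii) and (iii) in turn, maintaining a finite partial map that satisfies (i). If the given number $z$ or $y$ has no value yet, give it $\beta_*$. This cannot violate (i).

If the triple in question is allowed, assign the required values to $x$ and $z-x$ in case (ii), or to $x$ and $x+y$ in case (iii). Choose $x$ so that these two numbers are positive, distinct and new, and occur in no equation $a+b=c$ among assigned numbers except the intended one, up to the order of summands. This is possible because each unwanted equation is linear in $x$ and is not an identity, so only finitely many choices are excluded. Thus (i) is preserved.

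The resulting map is total, and it is onto by (ii). In the unital mode put $\chi(0)=\{1\}$. Then (i)–(iii) hold on $\mathbb Q_{\ge0}$ for all blocks.

The map $X\mapsto\{x:\chi(x)\subseteq X\}$ is injective on $Q'$ and preserves $\cap$ and $\cup$. It preserves product by (i) and (ii), and residuals by (i) and (iii). In the unital mode it sends $\{1\}$ to $\{0\}$. So $Q'$ embeds in the powerset algebra of $(\mathbb Q_{>0},+)$, or of $(\mathbb Q_{\ge0},+)$.

By Theorem 1, every valid $^+$-free sequent holds in that algebra, hence in $Q'$. As $X_1,\dots,X_k$ were arbitrary, every such sequent with at most $k$ variables holds in $Q$, and so do its substitution instances. Therefore (4) is not derivable from them in MALC. ∎

## 8. Limits of the main theorem

Theorem 1 cannot be extended in three natural directions.

- **One letter.** Over a one-letter alphabet, $p\cdot q\to q\cdot p$ is always true.
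- **The unit constant.** With a constant for $\{\varepsilon\}$, some sequent is true for all regular languages but not for all languages [8].
- **Hypotheses.** In strict language models, $p\to p\cdot p$ forces $p$ to be empty and so entails $p\to q$. This entailment fails over the one-element semigroup.

The exact complexity of the decidable problem in Theorem 3 is not determined here.
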